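\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sen}{\operatorname{sen}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Maximal subfactors of free products]{Maximal subfactors of free products and their entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Ge, Jiang showed that $LF_\infty$ is a maximal subfactor of $LF_2$ with infinite index. We show that $LF_2$ can be replaced by any free product of two diffuse separable tracial von Neumann algebras, and $LF_\infty$ by any such free product which embeds into the ambient one. In the other direction, we prove that a maximal subfactor of an arbitrary separable II$_1$ factor carries all of its 1-bounded entropy. In particular, the hyperfinite II$_1$ factor is not a maximal subfactor of any free group factor.
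\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a II$_1$ factor with separable predual. As in \cite{jiang}, a proper subfactor of $M$ is called \textbf{maximal} if no von Neumann algebra lies strictly between the two. We are concerned with the following question, several instances of which appear in Question 2 of Ge's list \cite{ge}.

\begin{question}\label{q:main}
For which II$_1$ factors $N$ and $M$ is $N$ isomorphic to a maximal subfactor of $M$ with infinite Jones index? In particular, which $N$ occur when $M$ is a free group factor?
\end{question}

Jiang and Skalski \cite{js} showed that the hyperfinite II$_1$ factor $R$ occurs in this way inside itself and inside some non-hyperfinite factors. Chifan, Das and Khan \cite{cdk} found maximal subfactors of property (T) factors. For free group factors, the known result is the main theorem of Jiang \cite[Theorem 1.2]{jiang}: the pair $(LF_\infty,LF_2)$ occurs. Maximality of $LH\subset LG$ is deduced there from the size of the intersections $H\cap gHg^{-1}$. Two problems on free group factors were left open in \cite[Subsection 5.3]{jiang}. Must a maximal subfactor with infinite index intersect each of its unitary conjugates diffusely? And can it be hyperfinite?

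Our first theorem extends Jiang's theorem from $L\mathbb{Z}*L\mathbb{Z}$ to all free products of diffuse algebras. Its last assertion answers the first problem negatively.

\begin{thm}\label{thm:free}
Let $M$ be the free product of two diffuse tracial von Neumann algebras. Then $M$ has a maximal subfactor $N\cong LF_\infty$ with infinite Jones index. Moreover, $N$ can be chosen so that $v^*Nv\cap N=\C$ for some unitary $v\in M$.
\end{thm}

The construction allows us to prescribe a free component of $N$ (Theorem \ref{thm:general}). Combined with a recent absorption theorem of Shlyakhtenko \cite{shl}, this settles Question \ref{q:main} within the class of free products.

\begin{cor}\label{cor:iff}
Let each of $N$ and $M$ be a free product of two diffuse tracial von Neumann algebras. Then $N$ embeds into $M$ as a maximal subfactor with infinite Jones index if and only if $N$ embeds into $M$.
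\end{cor}

For the second problem, it is tempting to count generators, since a maximal subfactor generates $M$ together with any element outside it. This cannot work: the free group factors are now known to be isomorphic \cite{oai_iso}, and every separable II$_1$ factor is singly generated \cite{oai_gen}. There is nevertheless an obstruction, valid in every II$_1$ factor. It is expressed by the 1-bounded entropy $h(N:M)$ of $N$ in the presence of $M$, due to Jung \cite{jung} and Hayes \cite{hayes}.

\begin{thm}\label{thm:entropy}
Every maximal subfactor $N$ of a II$_1$ factor $M$ satisfies
\[h(N:M)=h(M).\]
More generally, if $N\subset M$ is any irreducible inclusion of II$_1$ factors and $h(N:M)\leq\alpha\leq h(M)$, then some intermediate subfactor $P$ satisfies $h(P:M)=\alpha$.
\end{thm}

\begin{cor}\label{cor:R}
Let $M$ be the free product of two diffuse Connes embeddable tracial von Neumann algebras, e.g. $M=LF_n$ with $2\leq n\leq\infty$. Then every maximal subfactor $N$ of $M$ has $h(N)=\infty$. In particular, $N$ is not hyperfinite. It is also prime, and has no Cartan subalgebra, no property Gamma and no property (T).
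\end{cor}

\paragraph{\textbf{On the method}} For Theorem \ref{thm:free}, we adjoin free generators three at a time, subject to a relation $aubuc=u'$ in which $u,u'$ are unitaries orthogonal to $N$. If $\xi$ is orthogonal to $N$ and nonzero, then weak limits of the products $a\xi b\xi c$ recover all of $M$. The scheme is modelled on the inductive constructions of highly transitive actions of free groups, see e.g. \cite{dixon}.

For Theorem \ref{thm:entropy}, we produce an element outside $N$ which adds little entropy. It is a limit of words with coefficients in $N$ whose variables live in smaller and smaller corners of $M$. The idea of moving a long word by a small perturbation of its letters comes from \cite{oai_iso, oai_gen}, and the flow in Subsection \ref{sub:words} is that of \cite{oai_iso}. What we add is an iteration with no loss in the exponent. Words with $m$ occurrences of each letter can be steered by perturbations of order $m^{-1/2}$, and they amplify later free perturbations only by a factor of order $m^{1/2}$. Because these exponents match, the entropy stays bounded.

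Section \ref{sec:prelim} collects facts on freeness and entropy. Theorem \ref{thm:free} and Corollary \ref{cor:iff} are proved in Section \ref{sec:free}. Theorem \ref{thm:entropy} and Corollary \ref{cor:R} are proved in Section \ref{sec:entropy}, which is independent of Section \ref{sec:free}. Section \ref{sec:remarks} describes what remains open. Among the 2026 results quoted above, only Shlyakhtenko's is used without proof, and only for Corollary \ref{cor:iff}.

\paragraph{\textbf{Notations}}
\begin{itemize}
\item Von Neumann algebras carry a faithful normal tracial state $\tau$, and inclusions are unital and preserve it. Apart from ultrapowers $M^\omega$, all algebras have separable predual.
\item $\U(M)$ is the unitary group of $M$, and $\Mat_k(M)$ is the algebra of $k\times k$ matrices over $M$ with its normalized trace.
\item $E_N$ is the trace preserving conditional expectation onto $N\subset M$, and $M\ominus N$ is its kernel.
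\item Tuples are multiplied coordinatewise, and $\|y\|_2^2=\sum_a\|y_a\|_2^2$ for $y=(y_a)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Free independence}
A \textbf{free Haar family over $P$} is a family of Haar unitaries $v_i$ such that $P$ and the algebras $W^*(v_i)$ are freely independent. Given unitaries $v_i$, consider a product
\[p_0s_1p_1\cdots s_qp_q\qquad(q\geq1)\]
with coefficients $p_k\in P$ and letters $s_k\in\{v_i^{\pm1}\}$. We call it \textbf{reduced} over $P$ if $\tau(p_k)=0$ whenever $s_{k+1}=s_k^{-1}$. The following facts are standard, see \cite{voi, ns}.
\begin{itemize}
\item[(F1)] $(v_i)$ is a free Haar family over $P$ iff all reduced products have trace zero. In this case they are orthogonal to $P$. Two of them with different sequences of letters are orthogonal, and two with the same sequence have inner product $\prod_k\langle p_k,p_k'\rangle$.
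\item[(F2)] If $(v_i)$ is a free Haar family over $P$ and $p_i,p_i'\in\U(P)$, then so is $(p_iv_ip_i')$.
\item[(F3)] If $g_i$ are pairwise orthogonal unitaries in an algebra which is free from $D$, then the algebras $g_iDg_i^*$ are free.
\item[(F4)] $\Mat_k(B*LF_{k^2})$ contains a Haar unitary free from $\Mat_k(B)$. This is Voiculescu's matrix model of a semicircular element.
\item[(F5)] If $C*\Mat_k(B_0)=\Mat_k(B_1)$, then $\Mat_k(B_1*D)=C*\Mat_k(B_0*D)$. Indeed, both sides equal $C*\Mat_k(B_0)*_{\Mat_k(\C)}\Mat_k(D)$.
\end{itemize}

We also need Popa's free independence theorem \cite{popa95}, \cite[Theorem 0.1]{popa14}.

\begin{thm}[Popa]\label{thm:popa}
Let $N\subset M$ be II$_1$ factors with $N'\cap M=\C$, and let $P\subset M^\omega$ be a separable von Neumann subalgebra. Then $N^\omega$ contains a Haar unitary free from $P$. By iteration, it contains free Haar families over $P$ of any finite size.
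\end{thm}

\subsection{1-bounded entropy}
Let $a$ be a finite tuple of contractions in $M$. A \textbf{condition} $\mathcal O$ consists of another finite tuple $b$ of contractions in $M$, finitely many $*$-monomials, and a positive tolerance. Let $\Omega_k(a;\mathcal O)$ be the set of tuples $A$ of contractions in $\Mat_k(\C)$ which extend to a tuple of contractions $(A,B)$ whose specified moments agree with those of $(a,b)$ within the tolerance. Let $K_\delta(\Omega)$ be the least number of orbits, under simultaneous unitary conjugation, whose $\delta$-neighbourhoods in $\|\cdot\|_2$ cover $\Omega$. Put
\[h_\delta(a:M)=\inf_{\mathcal O}\limsup_{k\to\infty}\frac1{k^2}\log K_\delta(\Omega_k(a;\mathcal O)).\]
For diffuse $N\subset M$, $h(N:M)$ is the supremum of $h_\delta(a:M)$ over $\delta>0$ and over finite tuples $a$ from a set of contractions generating $N$. It does not depend on that set. One writes $h(M)=h(M:M)$. We refer to \cite{hayes} and \cite[Section 2.2 and Appendix]{hjk} for this definition and for (H1)--(H3).
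\begin{itemize}
\item[(H1)] $h(N:M)\geq0$ if $M$ is Connes embeddable, and $h(N:M)=-\infty$ otherwise. Moreover, $h(N:M)$ increases with $N$ and is at most $h(N)$.
\item[(H2)] $h(\bigvee_iN_i:M)=\sup_ih(N_i:M)$ for every chain of diffuse subalgebras.
\item[(H3)] A II$_1$ factor $N$ has $h(N)\leq0$ if it is hyperfinite, is not prime, has a Cartan subalgebra or has property Gamma.
\item[(H4)] A II$_1$ factor with property (T) has $h<\infty$ \cite{hjk_T}. A free product of two diffuse Connes embeddable algebras has $h=\infty$, see \cite{jung} and \cite[Section 2]{cik}.
\end{itemize}

\section{Maximal subfactors from free exhaustions}\label{sec:free}

In this section, we prove Theorem \ref{thm:free} and Corollary \ref{cor:iff}. The only feature of free products that we need is the following one.

\begin{definition}
A \textbf{free exhaustion} of $M$ is a sequence of von Neumann subalgebras $M_0\subset M_1\subset\cdots$ generating $M$, such that each $M_{j+1}$ contains a Haar unitary free from $M_j$.
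\end{definition}

\begin{thm}\label{thm:general}
Let $M$ be a II$_1$ factor with a free exhaustion $(M_j)$, and let $Q\subset M_0$ be a von Neumann subalgebra. Then $M$ has a maximal subfactor $N\cong Q*LF_\infty$ with infinite index. Moreover, there is $v\in\U(M)$ such that $E_N(v^*xv)=\tau(x)1$ for all $x\in N$.
\end{thm}

\subsection{The construction}
We begin with two lemmas. The first uses the classical M\"obius transformation of the operator ball.

\begin{lem}\label{lem:mobius}
Let $x\in P$ with $\|x\|<1$, and let $v$ be a Haar unitary free from $P$. Then $W^*(P,v)$ contains a unitary $u$ with $E_P(u)=x$.
\end{lem}
\begin{proof}
Put $A=(1-xx^*)^{-1}$, $B=(1-x^*x)^{-1}$ and
\[u=A^{1/2}(x+v)(1+x^*v)^{-1}B^{-1/2}=x+A^{-1/2}v(1+x^*v)^{-1}B^{-1/2}.\]
From $Ax=xB$, $x^*Ax=B-1$ and $xBx^*=A-1$ we get
\[(x+v)^*A(x+v)=(1+x^*v)^*B(1+x^*v).\]
So $u^*u=1$, and $u$ is unitary by finiteness. Expanding $(1+x^*v)^{-1}$ writes $u-x$ as a norm convergent sum of reduced products. Hence $E_P(u)=x$.
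\end{proof}

\begin{lem}\label{lem:triangle}
Let $N\subset P$, let $u,u'$ be unitaries in $P\ominus N$, and let $(a,b)$ be a free Haar family over $P$. Define $c$ by $aubuc=u'$, and put $\widetilde N=W^*(N,a,b,c)$. Then:
\begin{itemize}
\item[(1)] $(a,b,c)$ is a free Haar family over $N$, and $\widetilde N\ominus N$ is orthogonal to $P$;
\item[(2)] $\eta(\widetilde N\ominus N)\xi$ is orthogonal to $\widetilde N$ for all $\eta\in P\ominus N$ and $\xi\in P$;
\item[(3)] $E_P(a\xi b\xi c)=\tau(\xi u^*)^2u'$ for all $\xi\in P$.
\end{itemize}
\end{lem}
\begin{proof}
We have $c=u^*b^*u^*a^*u'$ and $c^*=u'^*aubu$. Regard each $t\in\{a^{\pm1},b^{\pm1},c^{\pm1}\}$ as a product in the letters $a^{\pm1},b^{\pm1}$ over $P$, with leading coefficient $l_t$ and first letter $s_t$. Thus
\[(l_c,s_c)=(u^*,b^*),\qquad(l_{c^*},s_{c^*})=(u'^*,a),\]
and $(l_t,s_t)=(1,t)$ otherwise. Distinct $t,t'$ have the same first letter only when $\{t,t'\}$ is $\{a,c^*\}$ or $\{b^*,c\}$.

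(1) Let $w=n_0t_1n_1\cdots t_qn_q$ be a reduced product in $a,b,c$ over $N$, and substitute the formulas for $c^{\pm1}$. Two mutually inverse letters can become adjacent only at a junction $t^{-1}nt'$ with $s_t=s_{t'}$. The coefficient between them is then $l_t^*nl_{t'}$. If $t=t'$, its trace is $\tau(n)=0$. If $t\neq t'$, one of $l_t,l_{t'}$ equals $1$ and the other lies in $P\ominus N$, so the trace is again zero. Hence $w$ becomes a reduced product in $a,b$ over $P$, and (F1) gives (1).

(2) By (F1), $\eta w\xi$ is orthogonal to $N$. It remains to compare it with another reduced product $w'=n_0't_1'n_1'\cdots$ over $N$. We may assume that the two have the same sequence of letters after substitution. If $t_1=t_1'$, their leading coefficients $\eta n_0l_{t_1}$ and $n_0'l_{t_1}$ are orthogonal. Otherwise $\{t_1,t_1'\}$ is $\{a,c^*\}$ or $\{b^*,c\}$, and the second letter is $b$ or $a^*$ respectively. In the product starting with $c^{\pm1}$, the coefficient preceding this letter is $u$ or $u^*$. In the other product it lies in $N$, because neither $b$ nor $a^*$ is the first letter of $c^{\pm1}$. So these two coefficients are orthogonal. In both cases $\langle\eta w\xi,w'\rangle=0$ by (F1).

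(3) We have $a\xi b\xi c=a\xi b(\xi u^*)b^*u^*a^*u'$. The centred part of the factor in parentheses gives a reduced product, and its scalar part gives $\tau(\xi u^*)\,a(\xi u^*)a^*u'$. Splitting once more proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
After passing to a subsequence of $(M_j)$, we may assume that $M_0$ contains a Haar unitary $v$ free from $Q$, and that $M_{j+1}$ contains a free Haar family $(v_j,v_j',a_j,b_j)$ over $M_j$. Choose a countable set $Z\subset\bigcup_jM_j$ of elements of norm less than $1/2$ which contains $0$ and spans a dense subspace of $L^2(M)$. Choose $z_j,z_j'\in Z\cap M_j$ so that every element of $Z\times Z$ equals $(z_j,z_j')$ for infinitely many $j$.

Put $N_0=Q$ and suppose $N_j\subset M_j$ has been defined. Lemma \ref{lem:mobius} gives unitaries $u_j,u_j'$ in $P_j=W^*(M_j,v_j,v_j')$ with
\[E_{M_j}(u_j)=z_j-E_{N_j}(z_j),\qquad E_{M_j}(u_j')=z_j'-E_{N_j}(z_j').\]
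Both lie in $P_j\ominus N_j$. Define $c_j$ by $a_ju_jb_ju_jc_j=u_j'$, and put
\[N_{j+1}=W^*(N_j,a_j,b_j,c_j)\subset M_{j+1},\qquad N=\bigvee_jN_j.\]
By Lemma \ref{lem:triangle}(1), $N\cong Q*LF_\infty$, which is a II$_1$ factor. By the same lemma, $N_{i+1}\ominus N_i$ is orthogonal to $M_j$ for $i\geq j$. Therefore
\begin{equation}\label{eq:square}
E_N(x)=E_{N_j}(x)\qquad(x\in M_j).
\end{equation}

In particular $E_N(v^k)=E_Q(v^k)=0$ for $k\neq0$. So the right $N$-modules $v^kL^2(N)$ are pairwise orthogonal, and $[M:N]=\infty$. For $x\in Q$, we have $E_N(v^*xv)=\tau(x)1$ by \eqref{eq:square} and freeness. For $x\in N_{j+1}\ominus N_j$, we have $E_N(v^*xv)=E_{N_{j+1}}(v^*xv)=0$ by Lemma \ref{lem:triangle}(2). This proves the last assertion of the theorem.

To prove maximality, let $N\subsetneq B\subset M$ and take $0\neq\xi\in B\ominus N$. Choose $z\in Z$ with $\tau(\xi z^*)\neq0$, and let $z'\in Z$ be arbitrary. Put $\xi_j=E_{M_j}(\xi)$. If $(z_j,z_j')=(z,z')$, then $\tau(\xi_ju_j^*)=\tau(\xi z^*)$, because $\xi$ is orthogonal to $N_j$. Lemma \ref{lem:triangle}(3) and \eqref{eq:square} now give
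\[E_{M_j}(a_j\xi_jb_j\xi_jc_j)=\tau(\xi z^*)^2\,(z'-E_N(z')).\]
The right hand side does not depend on $j$. Moreover $\|\xi_j\|\leq\|\xi\|$, $\|\xi_j-\xi\|_2\to0$, and $\bigcup_jM_j$ is dense in $L^2(M)$. Hence, along these $j$, the bounded sequence $a_j\xi b_j\xi c_j\in B$ converges weakly to the right hand side. It follows that $z'\in B$ for every $z'\in Z$, so $B=M$.
\end{proof}

\subsection{Free products}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $M=A*B$ with $A,B$ diffuse. By Theorem \ref{thm:general} with $Q=\C$, we only have to find a free exhaustion. Choose projections $e_0\geq e_1\geq\cdots$ in $B$ with $\tau(e_j)=2^{-j-1}$, and put
\[C_j=(1-e_j)B(1-e_j)\oplus\C e_j,\qquad M_j=A*C_j.\]
The algebras $M_j$ increase and generate $M$. They are II$_1$ factors, since $A$ is diffuse and $C_j\neq\C$.

Fix $j$ and write $e=e_j$. The element $\sigma=2e_{j+1}-e$ is a self-adjoint unitary of trace zero in $eC_{j+1}e$. Since $M_{j+1}=M_j*_{C_j}C_{j+1}$ and $eC_je=\C e$, it is free from $eM_je$ inside $eM_{j+1}e$. Take a Haar unitary $u\in eM_je$ and put $w_i=\sigma u^i\sigma u^i\sigma$ for $i\neq0$, so that $w_{-i}=w_i^{-1}$.

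We claim that $(w_i)_{i\geq1}$ is a free Haar family over $eM_je$. In a reduced product, we may assume by linearity that each interior coefficient is either centred or equal to $1$. Cancellation occurs only in the second case, where
\[w_iw_k=\sigma u^i\sigma u^{i+k}\sigma u^k\sigma\qquad\text{with }i+k\neq0.\]
The middle $\sigma$ of each letter survives, and consecutive surviving copies of $\sigma$ are separated by centred elements of $eM_je$. So the trace is zero, and (F1) proves the claim. As $M_j=\Mat_{2^{j+1}}(eM_je)$, (F4) provides a Haar unitary in $M_{j+1}$ free from $M_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Shlyakhtenko's absorption theorem \cite[Section 5]{shl}, after taking weak closures, says that $A*B\cong A*B*LF_\infty$ whenever $A$ and $B$ are diffuse. Suppose $N\subset M$. Apply Theorem \ref{thm:general} to the free exhaustion $(M*LF_j)_{j\geq0}$ of $M*LF_\infty\cong M$, with $Q=N$. The resulting maximal subfactor is isomorphic to $N*LF_\infty\cong N$. The converse is trivial.
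\end{proof}

\section{The entropy of a maximal subfactor}\label{sec:entropy}

In this section, we prove Theorem \ref{thm:entropy} and Corollary \ref{cor:R}. A \textbf{word over $N$} in the variables $Y_1,\dots,Y_d$ is an expression
\[G(Y)=c_0Y_{a_1}^{\pm1}c_1\cdots Y_{a_q}^{\pm1}c_q,\qquad q\geq1,\quad c_i\in\U(N).\]
Its length is $|G|=q$. When a word is evaluated at non-unitary elements, inverses are read as adjoints. Our main task is the following approximation result.

\begin{proposition}\label{prop:compress}
Let $N\subset M$ be an irreducible inclusion of II$_1$ factors, $x\in\U(M)$ and $0<\varepsilon\leq1$. For $j\geq0$, there are projections $p_j\in N$ of trace $2^{-j}$, words $G_j$ over $N$ in $d_j=2^{j+1}-1$ variables, and $d_j$-tuples $y_j$ in $\U(p_jMp_j)+(1-p_j)$, such that
\begin{itemize}
\item[(1)] $G_j(y_j)$ converges in $\|\cdot\|_2$ to a unitary $x'$ with $\|x'-x\|_2\leq\varepsilon$;
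\item[(2)] $d_j\,\tau(p_j)^2\log|G_j|\leq4\log(400/\varepsilon)$ for all $j$.
\end{itemize}
\end{proposition}

\subsection{Solving word equations near the identity}\label{sub:words}

The next lemma is essentially the moment invariance lemma of \cite[Section 3]{oai_iso}, which has its roots in Voiculescu's work on cyclomorphy \cite{voi_cyc}. We prove the form that we need.

Let $\Gamma$ be the free group on generators $\gamma_e$, and let $A\subset T$ be von Neumann algebras. Denote by $\mathcal A$ the unital algebraic free product of $A$ and $\C\Gamma$. Let $V\subset\mathcal A$ be the span of the subspaces $\gamma(A\ominus\C)\gamma^{-1}$, $\gamma\in\Gamma$.

\begin{lem}\label{lem:flow}
Let $g_e:\mathbb R\to\U(T)$ be real analytic paths, and let $\rho_t:\mathcal A\to T$ be the homomorphism fixing $A$ and sending $\gamma_e$ to $g_e(t)$. Suppose that $\dot g_e(t)=\rho_t(\phi_e)g_e(t)$ for some $\phi_e\in V$. If $(g_e(0))$ is a free Haar family over $A$, then so is $(g_e(t))$ for every $t$.
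\end{lem}
\begin{proof}
Let $\partial$ be the derivation of $\mathcal A$ with $\partial|_A=0$ and $\partial\gamma_e=\phi_e\gamma_e$. Then $\frac{d}{dt}\rho_t(x)=\rho_t(\partial x)$. Put $\tau_0=\tau\circ\rho_0$. It is enough to show that $\tau_0\circ\partial=0$. Indeed, all derivatives of the analytic function $t\mapsto\tau(\rho_t(x))$ then vanish at $0$, so $\tau\circ\rho_t=\tau_0$.

As $V$ is invariant under conjugation by $\Gamma$, we have $\partial\gamma=\phi(\gamma)\gamma$ with $\phi(\gamma)\in V$, for all $\gamma\in\Gamma$. Consequently $\partial x=[\phi(\gamma),x]$ for $x\in\gamma A\gamma^{-1}$. Let $\mathcal A_0$ be the algebra generated by the algebras $\gamma A\gamma^{-1}$, which are free with respect to $\tau_0$. The subspaces $\mathcal A_0\gamma$ span $\mathcal A$ and are $\partial$-invariant, and $\tau_0$ vanishes on those with $\gamma\neq1$. So we only need to consider $\mathcal A_0$.

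The functional $\tau_0\circ\partial$ vanishes on $1$ and on commutators. Modulo these, $\mathcal A_0$ is spanned by products $x=x_1\cdots x_q$ with $x_i\in\beta_i(A\ominus\C)\beta_i^{-1}$, where either $q=1$ or cyclically consecutive $\beta_i\in\Gamma$ are distinct. If $q=1$, then $\partial x$ is a commutator. If $q\geq2$, then $\tau_0(\partial x)$ is a signed sum of terms $\tau_0(\phi(\beta_i)x')$, with $x'$ a cyclic permutation of $x$. Each term vanishes by freeness, since $x'$ is an alternating centred product of length $q\geq2$ and $V$ is spanned by such products of length one.
\end{proof}

Now fix integers $n>r\geq1$ and $m\geq1$. Put $\ell=2nm$, and fix a list $(a(i),\epsilon(i))_{1\leq i\leq\ell}$ in which each element of $\{1,\dots,n\}\times\{\pm1\}$ occurs $m$ times. Let $T$ be generated by a free Haar family $(u_{b,i})_{1\leq b\leq r,\,0\leq i\leq\ell}$. Define $W=(W_1,\dots,W_r)$ by
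\begin{equation}\label{eq:W}
W_b(Y)=u_{b,0}\,Y_{a(1)}^{\epsilon(1)}\,u_{b,1}\cdots Y_{a(\ell)}^{\epsilon(\ell)}\,u_{b,\ell}.
\end{equation}
The system $W(Y)=1$ has more unknowns than equations. This is why the bound in (1) below does not depend on $\eta$.

\begin{lem}\label{lem:solve}
For every $\eta>0$, there is $\kappa\in\U(T)^n$ such that
\begin{itemize}
\item[(1)] $\|\kappa-1\|_2^2\leq2r/m$ and $\|W(\kappa)-1\|_2\leq\eta$;
\item[(2)] $\|W(\kappa\zeta)-W(\kappa\zeta')\|_2^2\leq2rm\|\zeta-\zeta'\|_2^2$ in $T*D$, for every $D$ and all $\zeta,\zeta'\in\U(D)^n$.
\end{itemize}
\end{lem}
\begin{proof}
Let $g_{b,i}(Y)$ be the prefix of \eqref{eq:W} which ends just after the $i$-th letter if $\epsilon(i)=1$, and just before it if $\epsilon(i)=-1$. For unitary tuples $Y$ and $\zeta$,
\begin{equation}\label{eq:prefix}
W_b(Y\zeta)=\Big(\prod_{i=1}^{\ell}g_{b,i}(Y)\,\zeta_{a(i)}^{\epsilon(i)}\,g_{b,i}(Y)^*\Big)W_b(Y).
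\end{equation}
The same identity holds for each prefix in place of $W_b$, with the product restricted to the letters of that prefix.

The elements $g_{b,i}(1)=u_{b,0}\cdots u_{b,i-1}$ and $W_b(1)=u_{b,0}\cdots u_{b,\ell}$ together form a free Haar family. Put $A=W^*(W_1(1),\dots,W_r(1))$. Let $S_b\in A$ be the principal logarithm of $W_b(1)^*$. It is skew-adjoint and centred, and $\|S_b\|_2=\pi/\sqrt3<2$. Let $\Gamma$ be the free group on symbols $\gamma_{b,i}$, $1\leq b\leq r$, $1\leq i\leq\ell$. Define an $r\times n$ matrix $J$ over $\mathbb R\Gamma$ by
\[J_{b,a}=\sum_{i:\,a(i)=a}\epsilon(i)\gamma_{b,i}.\]
For a matrix over $\mathbb R\Gamma$, write $|\cdot|$ for the $\ell^2$-norm of the family of all coefficients of all entries.

\textbf{Claim}. There is an $n\times r$ matrix $c$ over $\mathbb R\Gamma$ with $|c|^2\leq r/(2m)$ and $|Jc-I|\leq\eta/2$.

\begin{proof}[Proof of the Claim]
Form a graph with white vertices $(b,\gamma)$ and black vertices $(a,\gamma)$, by joining $(b,\gamma)$ to $(a(i),\gamma_{b,i}^{-1}\gamma)$ with an edge of sign $\epsilon(i)$ for each $i$. Then $J$ is the signed adjacency operator from functions on black vertices to functions on white vertices. A path without backtracking spells a reduced word in $\Gamma$, so the graph is a forest. White vertices have degree $\ell$, and black vertices have degree $\ell'=2rm$. Put $\vartheta=(\ell'-1)/(\ell-1)<1$.

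We construct the $b$-th column of $c$, using the white vertex $(b,1)$ as a root. For $0\leq q\leq K$, give the black vertices at distance $2q+1$ the values $\pm\ell^{-1}(\ell-1)^{-q}$, and give all other black vertices the value $0$. Moving away from the root, choose the signs so that the image under $J$ is $1$ at the root and $0$ at the other white vertices within distance $2K$. There are $\ell(\ell-1)^q(\ell'-1)^q$ black vertices at distance $2q+1$. So the squared norm of this column is at most
\[\frac1\ell\sum_{q\geq0}\vartheta^q=\frac{\ell-1}{\ell(\ell-\ell')}\leq\frac1{2m}.\]
The error is supported at distance $2K+2$ and has squared norm $\ell^{-1}(\ell'-1)\vartheta^K$, which tends to $0$ as $K\to\infty$.
\end{proof}

For $f\in\mathbb R\Gamma$ and $x\in\mathcal A$, write $f\cdot x=\sum_\gamma f(\gamma)\gamma x\gamma^{-1}$. Put $\psi_a=\sum_bc_{a,b}\cdot S_b\in V$, and let $\psi_a(Y)$ be its value at $\gamma_{b,i}=g_{b,i}(Y)$. Consider the differential equation
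\[\dot\kappa_a(t)=\kappa_a(t)\,\psi_a(\kappa(t)),\qquad\kappa(0)=1,\]
in the real Banach space $T^n$. Its right hand side is polynomial, so it has a real analytic local solution. Since $\psi_a(Y)$ is always skew-adjoint, $\kappa_a\kappa_a^*$ is constant. Thus the solution is unitary and exists for all $t$.

Let $\rho_t$ be evaluation at $\gamma_{b,i}=g_{b,i}(\kappa(t))$. Differentiating \eqref{eq:prefix} gives
\[\frac d{dt}W_b(\kappa(t))=\rho_t\Big(\sum_i\epsilon(i)\gamma_{b,i}\cdot\psi_{a(i)}\Big)W_b(\kappa(t))=\rho_t\Big(\sum_{b'}(Jc)_{b,b'}\cdot S_{b'}\Big)W_b(\kappa(t)).\]
The prefixes satisfy the first equality with partial sums, which lie in $V$. By Lemma \ref{lem:flow}, $(g_{b,i}(\kappa(t)))$ is a free Haar family over $A$ for every $t$. Hence the elements $\rho_t(\gamma S_b\gamma^{-1})$, indexed by $(\gamma,b)$, are pairwise orthogonal with $\|\cdot\|_2$-norm less than $2$. It follows that
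\[\|\dot\kappa(t)\|_2\leq2|c|,\qquad\Big\|\frac d{dt}\big(e^{-tS_b}W_b(\kappa(t))\big)_b\Big\|_2\leq2|Jc-I|.\]
Integrate over $[0,1]$ and use $e^{S_b}W_b(\kappa(0))=1$. We find that $\kappa:=\kappa(1)$ satisfies (1).

For (2), fix $b$. The algebras $g_{b,i}(\kappa)Dg_{b,i}(\kappa)^*$ are free by (F3). So \eqref{eq:prefix} gives
\[\tau\big(W_b(\kappa\zeta')^*W_b(\kappa\zeta)\big)=\prod_i\tau\big((\zeta'_{a(i)})^{-\epsilon(i)}\zeta_{a(i)}^{\epsilon(i)}\big)=\prod_a|\tau(\zeta_a'^*\zeta_a)|^{2m}.\]
Since $1-|\tau(\zeta_a'^*\zeta_a)|^2\leq\|\zeta_a-\zeta_a'\|_2^2$, this product is at least $1-m\|\zeta-\zeta'\|_2^2$. Hence $\|W_b(\kappa\zeta)-W_b(\kappa\zeta')\|_2^2\leq2m\|\zeta-\zeta'\|_2^2$. Now sum over $b$.
\end{proof}

\subsection{Compressing a unitary into small corners}

Fix an irreducible inclusion of II$_1$ factors $N\subset M$. Using an increasing sequence of matrix subalgebras of $N$, write
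\[N=\Mat_{2^j}(N^{(j)}),\qquad M=\Mat_{2^j}(M^{(j)}),\]
so that $N^{(j)}=\Mat_2(N^{(j+1)})$ and $M^{(j)}=\Mat_2(M^{(j+1)})$. Each inclusion $N^{(j)}\subset M^{(j)}$ is irreducible. Let $p_j=\diag(1,0,\dots,0)\in N$.

\begin{definition}
A \textbf{code of level $j$} is a pair $(G,y)$, where $G$ is a word over $N$ in $d$ variables and $y\in\U(M^{(j)})^d$. Its \textbf{value} $G[y]\in\U(M)$ is obtained by substituting $\diag(y_a,1,\dots,1)$ for $Y_a$. Its \textbf{sensitivity} is
\[\sen(G,y)=\sup\frac{\|G[y\zeta]-G[y\zeta']\|_2}{\|\zeta-\zeta'\|_2}.\]
The supremum is over all $D$ and all $\zeta\neq\zeta'$ in $\U(D)^d$, and the numerator is computed in $\Mat_{2^j}(M^{(j)}*D)$.
\end{definition}

In computing the sensitivity, $M^{(j)}$ may be replaced by any subalgebra containing the \textbf{data} of the code, by which we mean $y$ and the matrix entries of the coefficients of $G$. The same definitions apply to $N^\omega\subset M^\omega$, where we speak of \textbf{$\omega$-codes}. By lifting its finitely many unitaries, we can represent an $\omega$-code by a sequence of codes.

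\begin{lem}\label{lem:descent}
If the codes $(G_k,y_k)$ represent the $\omega$-code $(G,y)$, then $\lim_{k\to\omega}\sen(G_k,y_k)=\sen(G,y)$.
\end{lem}
\begin{proof}
Put $\theta=\zeta-\zeta'$. By telescoping, $\|G[y\zeta]-G[y\zeta']\|_2^2$ is a linear combination of traces of $*$-monomials in the data and in $\zeta,\zeta',\theta$. Each monomial has exactly two letters from $\theta$ or $\theta^*$, and the combination depends only on the level and the sequence of letters of $G$.

Apply the formula for mixed moments of two free algebras \cite[Theorem 14.4]{ns}. It writes each trace as a finite sum of terms $\alpha\beta$, where $\alpha$ is a universal polynomial in the moments of the data. The factor $\beta$ is a product of traces, among which the letters from $D$ are distributed, each being used once. By the Cauchy--Schwarz inequality, $|\beta|\leq\|\theta\|_2^2$. So the square of the quotient defining $\sen(G,y)$ has the form $\sum_i\alpha_i\beta_i(\zeta,\zeta')$, with finitely many fixed polynomials $\alpha_i$ in the moments of the data, and with $|\beta_i|\leq1$. Its supremum over $\zeta,\zeta'$ is therefore a continuous function of finitely many moments of the data.
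\end{proof}

The next lemma passes to a smaller corner without changing the quantity $d\,\tau(p_j)^2$. The one after it lowers $d$.

\begin{lem}\label{lem:halve}
Let $(G,y)$ be an $\omega$-code of level $j$ in $d$ variables. There is an $\omega$-code $(G',y')$ of level $j+1$ in $4d$ variables, with the same value, such that $|G'|=4|G|$ and $\sen(G',y')\leq\sqrt2\,\sen(G,y)$.
\end{lem}
\begin{proof}
Let $H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and
\[Z(Y_1,Y_2,Y_3,Y_4)=\diag(Y_1,Y_2)\,H\diag(1,Y_3)\,H\diag(1,Y_4).\]
This is a word of length $4$ over $\Mat_2(\C)$ in the elements $\diag(Y_i,1)$. On unitaries, $\|Z(Y)-Z(Y')\|_2\leq\sqrt2\|Y-Y'\|_2$.

For any tracial $B$, every unitary $u\in\Mat_2(B)$ equals $Z(Y)$ for some $Y\in\U(B)^4$. For matrices this is known, see \cite{fr}, and the argument is the same in general. Write the first row of $u$ as $(s_1w_1,s_2w_2)$ with $s_i\geq0$ and $w_i$ unitary. Then $s_1^2+s_2^2=1$, so $s=s_1+is_2$ is unitary. Put $Y_1=s^*w_1$, $Y_3=w_1^*s^2w_1$ and $Y_4=iw_1^*w_2$. The first row of $Z(Y_1,1,Y_3,Y_4)$ is
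\[\big(\tfrac12Y_1(1+Y_3),\ \tfrac12Y_1(1-Y_3)Y_4\big)=(s_1w_1,s_2w_2).\]
Hence $uZ(Y_1,1,Y_3,Y_4)^*=\diag(1,Y_2)$ for a unitary $Y_2$, as required.

Let $P\subset(M^{(j)})^\omega$ be a separable subalgebra containing $\Mat_2(\C)$ and the data of $(G,y)$. By Theorem \ref{thm:popa}, there is a free Haar family $(v_0,\dots,v_d)$ over $P$ in $(N^{(j)})^\omega$. Put $u_a=v_a^*y_av_0^*$. By (F2), $(u_a)$ is a free Haar family over $W^*(P,v_0)$. So $v_0$ is free from $W^*(P,u_1,\dots,u_d)$. Write the latter algebra as $\Mat_2(B_0)$, and write the algebra which it generates with $v_0$ as $\Mat_2(B_1)$.

Choose $y_a'\in\U(B_0)^4$ with $Z(y_a')=u_a$. Let $G'$ be obtained by substituting $v_aZ(Y_a')v_0$ for the $a$-th entry in $G[\,\cdot\,]$, where $Y_a'$ is a quadruple of new variables. Then $(G',y')$ is an $\omega$-code of level $j+1$ with data in $B_1$, of the required length and value. For $\zeta=(\zeta_a)$ with $\zeta_a\in\U(D)^4$, we have
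\[G'[y'\zeta]=G[y\chi(\zeta)],\qquad\chi_a(\zeta)=v_0^*u_a^*Z(y_a'\zeta_a)v_0\in D':=v_0^*\,\Mat_2(B_0*D)\,v_0.\]
By (F5), $v_0$ is free from $\Mat_2(B_0*D)$, which contains $P$. So $D'$ is free from $P$ by (F3). Thus $\chi(\zeta)$ and $\chi(\zeta')$ are admissible in the definition of $\sen(G,y)$. Since $\|\chi(\zeta)-\chi(\zeta')\|_2\leq\sqrt2\|\zeta-\zeta'\|_2$, the estimate follows.
\end{proof}

\begin{lem}\label{lem:eliminate}
Let $n>r\geq1$ and $m\geq1$. Consider an $\omega$-code in $n+r$ variables, with word $G$ and sensitivity $\lambda$. There is an $\omega$-code $(G',y')$ of the same level in $n$ variables such that $|G'|\leq2nm|G|$, $\sen(G',y')\leq\lambda\sqrt{2nm}$, and the two values are at $\|\cdot\|_2$-distance at most $\lambda\sqrt{2n/m}$.
\end{lem}
\begin{proof}
Let $j$ be the level, and write the tuple of the code as $(y,z)$, where $y$ has $n$ entries and $z$ has $r$ entries. Let $P$ be generated by the data. Take a free Haar family $(v_{b,i})$ over $P$ in $(N^{(j)})^\omega$. Let $w_b$ be the word \eqref{eq:W} with the coefficients $v_{b,i}$.

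Absorbing $z_b^*$ and the entries of $y$ into the neighbouring coefficients, we get $z_b^*w_b(yY)=W_b(Y)$, where $W_b$ has coefficients $u_{b,i}\in\U(P)v_{b,i}\,\U(P)$. By (F2), these form a free Haar family over $P$. Let $T$ be the algebra they generate, and let $\kappa\in\U(T)^n$ be given by Lemma \ref{lem:solve} with $\eta^2=2/m$.

Define $G'$ by $G'[Y]=G[Y,w_1(Y),\dots,w_r(Y)]$, and put $y'=y\kappa$. Then $G'$ is a word over $N^\omega$ of length at most $2nm|G|$. For $\zeta\in\U(D)^n$,
\[G'[y'\zeta]=G[(y,z)\chi(\zeta)],\qquad\chi(\zeta)=(\kappa\zeta,W(\kappa\zeta)).\]
The entries of $\chi(\zeta)$ lie in $T*D$, which is free from $P$ inside $(P*T)*D$. By Lemma \ref{lem:solve},
\[\|\chi(1)-1\|_2^2\leq\frac{2r+2}m\leq\frac{2n}m,\qquad\|\chi(\zeta)-\chi(\zeta')\|_2^2\leq(1+2rm)\|\zeta-\zeta'\|_2^2.\]
As $1+2rm\leq2nm$, both estimates follow from the definition of $\lambda$.
\end{proof}

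\begin{proof}[Proof of Proposition \ref{prop:compress}]
We construct codes $(G_j,y_j)$ of level $j$ in $d_j=2^{j+1}-1$ variables, and numbers $\lambda_j\geq1$, such that
\[\sen(G_j,y_j)\leq\lambda_j,\qquad|G_j|\leq\lambda_j^2.\]
Start with $G_0(Y)=Y$, $y_0=x$ and $\lambda_0=1$.

Given the $j$-th code, put $n=2d_j+1=d_{j+1}$, $r=2d_j-1$ and
\[m=\big\lceil9\cdot4^{j+1}n\lambda_j^2\varepsilon^{-2}\big\rceil,\qquad\lambda_{j+1}=3\lambda_j\sqrt{nm}.\]
Since $n+r=4d_j$, we may apply Lemma \ref{lem:halve} and then Lemma \ref{lem:eliminate}. We obtain an $\omega$-code of level $j+1$ in $n$ variables. Its length is at most $8nm|G_j|\leq\lambda_{j+1}^2$, its sensitivity is at most $2\lambda_j\sqrt{nm}$, and its value is within $2\lambda_j\sqrt{n/m}$ of $G_j[y_j]$. By Lemma \ref{lem:descent}, some term $(G_{j+1},y_{j+1})$ of a representing sequence has sensitivity at most $\lambda_{j+1}$ and satisfies
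\[\|G_{j+1}[y_{j+1}]-G_j[y_j]\|_2\leq3\lambda_j\sqrt{n/m}\leq2^{-j-1}\varepsilon.\]
This completes the induction. Identifying $u\in\U(M^{(j)})$ with $\diag(u,1,\dots,1)$, we get (1).

For (2), note that $m\leq16\cdot4^{j+1}n\lambda_j^2\varepsilon^{-2}$ and $n\leq2^{j+2}$. Hence $\lambda_{j+1}\leq100\cdot4^j\lambda_j^2/\varepsilon$. The numbers $\mu_j=400\cdot4^j\lambda_j/\varepsilon$ therefore satisfy $\mu_{j+1}\leq\mu_j^2$, so $\lambda_j\leq\mu_j\leq(400/\varepsilon)^{2^j}$. Consequently,
\[d_j\,\tau(p_j)^2\log|G_j|\leq2^{j+1}\cdot4^{-j}\cdot2^{j+1}\log(400/\varepsilon)=4\log(400/\varepsilon).\qedhere\]
\end{proof}

\subsection{Intermediate subfactors with prescribed entropy}

We now convert Proposition \ref{prop:compress} into an entropy estimate.

\begin{lem}\label{lem:count}
Let $N\subset M$ be II$_1$ factors and $x\in\U(M)$. Suppose that $\|G_j(y_j)-x\|_2\to0$, where $G_j$ is a word over $N$ in $d_j$ variables, $p_j\in N$ is a nonzero projection, and $y_j$ is a tuple in $\U(p_jMp_j)+(1-p_j)$. If $d_j\tau(p_j)^2\to0$ and $d_j\tau(p_j)^2\log|G_j|\leq\beta$ for all $j$, then
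\[h(W^*(N,x):M)\leq h(N:M)+8\beta.\]
\end{lem}
\begin{proof}
By (H1), we may assume that $h_0=h(N:M)$ is finite. Fix a finite tuple $a$ of contractions in $N$ and $0<\delta<1$. Fix $j$ with $\|G_j(y_j)-x\|_2<\delta$, and drop it from the notation. Let $c$ be the tuple of coefficients of $G$, and write $G_C$ for the same word with $c$ replaced by $C$. Let $0<\delta'<\delta$ be small in terms of $\delta$ and $G$.

The tuple $(a,c,p)$ lies in $N$, so $h_{\delta'/2}((a,c,p):M)\leq h_0$. Thus, for a sufficiently strong condition $\mathcal O$ and all large $k$, the set $\Omega_k((a,c,p);\mathcal O)$ is covered by the $\delta'$-neighbourhoods of the orbits of at most $\exp(k^2(h_0+\delta))$ of its elements $(A^0,C^0,P^0)$. We take $\mathcal O$ so strong that each $P^0$ is within $\delta'$ of a projection $E$ of rank at most $2\tau(p)k$. Fix one such $E$ for each of these elements.

Now take a condition $\mathcal O'$ for $(a,x)$ so strong that every $(A,X)\in\Omega_k((a,x);\mathcal O')$ comes with contractions $C,P,Y$ satisfying
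\[(A,C,P)\in\Omega_k((a,c,p);\mathcal O),\quad\|X-G_C(Y)\|_2<\delta,\quad\|Y_i-(PY_iP+1-P)\|_2<\delta'.\]
After a unitary conjugation, $(A,C,P)$ is within $\delta'$ of one of the chosen $(A^0,C^0,P^0)$. If $\delta'$ is small enough, then
\[\big\|X-G_{C^0}\big((EY_iE+1-E)_i\big)\big\|_2<2\delta.\]
The contractions in $E\Mat_k(\C)E$ lie in the $\|\cdot\|_2$-unit ball of a real space of dimension at most $8\tau(p)^2k^2$. So they contain a $\delta/|G|$-net with at most $(3|G|/\delta)^{8\tau(p)^2k^2}$ elements. Replacing each $EY_iE$ by a nearest point of this net changes the value of the word by at most $\delta$. Hence $(A,X)$ is within $4\delta$ of a tuple determined by $(A^0,C^0,P^0)$ and $d$ points of the net. This shows that
\[h_{4\delta}((a,x):M)\leq h_0+\delta+8d\,\tau(p)^2\log(3|G|/\delta).\]
Letting $j\to\infty$ gives $h_{4\delta}((a,x):M)\leq h_0+\delta+8\beta$. Finally, let $\delta\to0$ and take the supremum over $a$.
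\end{proof}

We also need a standard consequence of averaging in the basic construction.

\begin{lem}\label{lem:far}
If $N\subsetneq M$ is an irreducible inclusion of II$_1$ factors, then $\|x-E_N(x)\|_2\geq1/2$ for some $x\in\U(M)$.
\end{lem}
\begin{proof}
Otherwise $\Tr(e_Nxe_Nx^*)=\|E_N(x)\|_2^2>3/4$ in $\langle M,e_N\rangle$ for all $x\in\U(M)$. The element of minimal $\|\cdot\|_{2,\Tr}$-norm in the ultraweakly closed convex hull of the projections $xe_Nx^*$ lies in $M'\cap\langle M,e_N\rangle=\C$. Write it as $\lambda1$. Then $\lambda=\Tr(\lambda e_N)\geq3/4$ and $\lambda\Tr(1)\leq1$. So $[M:N]\leq4/3$, which forces $N=M$ by Jones' theorem \cite{jones}.
\end{proof}

\begin{proposition}\label{prop:small}
Let $N\subsetneq M$ be an irreducible inclusion of II$_1$ factors and $\eta>0$. Then there is a unitary $u\in M\setminus N$ with $h(W^*(N,u):M)\leq h(N:M)+\eta$.
\end{proposition}
\begin{proof}
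Choose a nonzero projection $q\in N$ with $32\,\tau(q)^2\log1600\leq\eta$. The inclusion $qNq\subset qMq$ is proper and irreducible. Apply Proposition \ref{prop:compress} to it, with $x$ given by Lemma \ref{lem:far} and $\varepsilon=1/4$. The resulting unitary $x'$ does not lie in $qNq$, so $u=x'+1-q\notin N$.

Add $1-q$ to all coefficients of $G_j$ and all entries of $y_j$. The projections $p_j$ have trace $2^{-j}\tau(q)$ in $M$. So Lemma \ref{lem:count} applies to $u$ with $\beta=4\tau(q)^2\log1600$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $N\subset M$ be irreducible and $h(N:M)\leq\alpha\leq h(M)$. We may assume $\alpha<h(M)$, so that $M$ is Connes embeddable and $\alpha$ is finite. By (H2) and Zorn's lemma, the set of intermediate von Neumann algebras $P$ with $h(P:M)\leq\alpha$ has a maximal element $P$. It is an irreducible subfactor, and $P\neq M$. If $h(P:M)<\alpha$, then Proposition \ref{prop:small} for $P\subset M$ produces a strictly larger member of this set. Hence $h(P:M)=\alpha$.

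Now let $N$ be a maximal subfactor. It is irreducible, because a nontrivial projection $p\in N'\cap M$ would give $N\subsetneq pMp\oplus(1-p)M(1-p)\subsetneq M$. In particular it is of type II$_1$. If $h(N:M)<h(M)$, then any $\alpha$ strictly between these two values yields an intermediate subfactor different from $N$ and $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:R}]
By (H1), Theorem \ref{thm:entropy} and (H4), we have $h(N)\geq h(N:M)=h(M)=\infty$. The other assertions follow from (H3) and (H4).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Entropy in the presence is needed}
In Theorem \ref{thm:entropy}, one cannot replace $h(N:M)$ by $h(N)$. Start from any II$_1$ factor $M_0$, put $M_{j+1}=(M_j*L\mathbb Z)\bar\otimes R$, and let $M$ be the inductive limit. Then $M$ is a II$_1$ factor with property Gamma, so $h(M)\leq0$. Yet it has a maximal subfactor isomorphic to $LF_\infty$ by Theorem \ref{thm:general}. This also shows that Theorem \ref{thm:general} applies beyond free products.

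\subsection{Two questions}
Our results do not give a complete list of the maximal subfactors of $LF_2$. For a II$_1$ factor $N$ to occur, it is necessary that $N$ have an embedding with $h(N:LF_2)=\infty$. It is sufficient that $N$ embed into $LF_2$ and be a free product of two diffuse algebras.

\begin{question}
Is every subfactor $N\subset LF_2$ with $h(N:LF_2)=\infty$ isomorphic to a maximal subfactor of $LF_2$?
\end{question}

The proof of Theorem \ref{thm:general} needs exact freeness inside $M$, and we do not know how to replace it by the approximate freeness of Theorem \ref{thm:popa}.

\begin{question}
Does every separable II$_1$ factor have a maximal subfactor with infinite Jones index?
\end{question}

\begin{thebibliography}{99}

\bibitem{cdk} I. Chifan, S. Das and K. Khan, \emph{Some applications of group theoretic Rips constructions to the classification of von Neumann algebras}, arXiv:1911.11729.

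\bibitem{cik} I. Chifan, A. Ioana and S. Kunnawalkam Elayavalli, \emph{An exotic II$_1$ factor without property Gamma}, Geom. Funct. Anal. 33 (2023).

\bibitem{dixon} J. D. Dixon, \emph{Most finitely generated permutation groups are free}, Bull. London Math. Soc. 22 (1990), 222--226.

\bibitem{fr} H. F\"uhr and Z. Rzeszotnik, \emph{A note on factoring unitary matrices}, Linear Algebra Appl. 547 (2018), 32--44.

\bibitem{ge} L. Ge, \emph{On ``Problems on von Neumann algebras by R. Kadison, 1967''}, Acta Math. Sin. (Engl. Ser.) 19 (2003), 619--624.

\bibitem{hayes} B. Hayes, \emph{1-bounded entropy and regularity problems in von Neumann algebras}, Int. Math. Res. Not. (2018), 57--137.

\bibitem{hjk} B. Hayes, D. Jekel and S. Kunnawalkam Elayavalli, \emph{Consequences of the random matrix solution to the Peterson--Thom conjecture}, arXiv:2308.14109.

\bibitem{hjk_T} B. Hayes, D. Jekel and S. Kunnawalkam Elayavalli, \emph{Property (T) and strong 1-boundedness for von Neumann algebras}, arXiv:2107.03278.

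\bibitem{jiang} Y. Jiang, \emph{Maximal von Neumann subalgebras arising from maximal subgroups}, arXiv:1911.10483.

\bibitem{js} Y. Jiang and A. Skalski, \emph{Maximal subgroups and von Neumann subalgebras with the Haagerup property}, Groups Geom. Dyn. 15 (2021), 849--892.

\bibitem{jones} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{jung} K. Jung, \emph{Strongly 1-bounded von Neumann algebras}, Geom. Funct. Anal. 17 (2007), 1180--1200.

\bibitem{ns} A. Nica and R. Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem{oai_iso} OpenAI, \emph{An isomorphism of the free group factors}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{oai_gen} OpenAI, \emph{Relative generation and the generator problem for finite factors}, preprint, September 2026, \url{https://github.com/openai/math}.

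\bibitem{popa95} S. Popa, \emph{Free-independent sequences in type II$_1$ factors and related von Neumann algebras}, Ast\'erisque 232 (1995), 187--202.

\bibitem{popa14} S. Popa, \emph{Independence properties in subalgebras of ultraproduct II$_1$ factors}, J. Funct. Anal. 266 (2014), 5818--5846.

\bibitem{shl} D. Shlyakhtenko, \emph{On the isomorphism of semicircular algebras}, arXiv:2610.19590.

\bibitem{voi} D. Voiculescu, \emph{Circular and semicircular systems and free product factors}, Progr. Math. 92, Birkh\"auser, 1990, 45--60.

\bibitem{voi_cyc} D. Voiculescu, \emph{Cyclomorphy}, Int. Math. Res. Not. (2002), 299--332.

\end{thebibliography}

\end{document}
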